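\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\p}{\mathbb{P}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Finite time blow-up of bounded Navier--Stokes flows in a planar domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35B44, 76D07}
\keywords{Stokes semigroup, composition operator, bounded initial data, blow-up}

\begin{abstract}
We construct a planar domain on which the unforced Navier--Stokes equations with the no-slip condition are locally, but not globally, well-posed for bounded data. Its boundary consists of edges of the integer lattice. The Stokes semigroup is analytic on $L^\infty_\sigma$, and $S(t)\p\D$ has norm $O(t^{-1/2})$ on $L^\infty$. Nevertheless, the mild solution for some smooth bounded initial velocity becomes unbounded in finite time.
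\end{abstract}

\maketitle

\section{Introduction and main results}

Our subject is the Navier--Stokes system in a domain $\Omega\subset\mathbb{R}^2$:
\begin{align*}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\quad \D u&=0\quad\text{in }\Omega\times(0,T),\tag{1.1}\\
u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u&=u_0\quad\text{at }t=0.\tag{1.2}
\end{align*}
For $q=2,\infty$, let $L^q_\sigma$ be the space of divergence-free fields in $L^q(\Omega)$ tangent to $\partial\Omega$. We write $\p$ for the Helmholtz projection, $A$ for the Stokes operator and $S(t)=e^{-tA}$. The theory of (1.1)--(1.2) for non-decaying data rests on estimates such as
\begin{align*}
\|S(t)f\|_\infty+t\|\partial_tS(t)f\|_\infty&\le C\|f\|_\infty,&&f\in L^\infty_\sigma,\tag{1.3}\\
t^{1/2}\|S(t)\p\D F\|_\infty&\le C\|F\|_\infty,&&F\in L^\infty,\tag{1.4}
\end{align*}
for $0<t\le T_0$, with $T_0$ arbitrary and $C=C(T_0)$. When they hold, each $u_0\in L^\infty_\sigma$ has a unique bounded \emph{mild solution}
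\begin{equation*}
u(t)=S(t)u_0-\int_0^tS(t-s)\p\D(u\otimes u)(s)\dd s\tag{1.5}
\end{equation*}
for a short time. We show that this solution can blow up, even in two dimensions.

\begin{thm}
There exist a domain $\Omega\subset\mathbb{R}^2$, whose boundary is a union of edges of the lattice $\mathbb{Z}^2$, and a smooth field $u_0\in L^\infty_\sigma\cap W^{1,\infty}(\Omega)$ vanishing on $\partial\Omega$, with the following properties.

\noindent(i) The estimates (1.3) and (1.4) hold.

\noindent(ii) The mild solution for $u_0$ has a finite maximal existence time $T_*>0$, and
\[
\|u(t)\|_\infty\ge c\,(T_*-t)^{-1/2}\quad\text{for }0\le t<T_*.
\]
\end{thm}

Analyticity of $S(t)$ in the sup-norm was proved by Abe and Giga \cite{AG} for admissible domains; see also \cite{AGH}, and \cite{GS}, \cite{Sh} for Lipschitz domains. Abe \cite{A1} estimated the composition operator in strongly admissible domains, with a H\"older norm of $F$ on the right-hand side. He deduced local existence and the above lower bound at a possible blow-up time \cite{A2}.

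In two dimensions, flows of finite energy are global \cite{La}. Global existence for non-decaying data is known in the plane \cite{GMS}, in a strip \cite{Z}, in exterior domains \cite{A3}, \cite{MS1}, and for a class of bounded data in the half plane \cite{MS2}. These results suggest that planar flows are global wherever the local theory is available. Theorem 1.1 disproves this. We know of no earlier example of blow-up for the unforced planar problem in a domain satisfying (1.3) and (1.4). For blow-up with external forces, see \cite{Ga} (two dimensions, singular forces) and \cite{LR} with its references (three dimensions, smooth forces).

Our domain is a \emph{maze}: a system of corridors built from square tiles $Q$ of side $\ell_Q\ge2$, some of which carry a slit called a fin. We call a maze \emph{balanced} if
\begin{equation*}
\|\p f\|_{L^2(Q)}\le C\ell_Q^{\alpha}\sup_{Q'}\|f\|_{L^2(Q')}\quad\text{for all }f\in L^2(\Omega)\text{ and all tiles }Q,\tag{1.6}
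\end{equation*}
where $\alpha>0$ is an absolute constant fixed in Section 2. Like admissibility, this is a condition on the Laplace equation alone. Part (i) of Theorem 1.1 comes from the following general result.

\begin{thm}
The estimates (1.3) and (1.4) hold in every balanced maze.
\end{thm}

\begin{rems}
(i) The domain has no small scales. The blow-up is produced by the nonlinear term, at Reynolds numbers tending to infinity.

\noindent(ii) We detect large velocities in more and more remote parts of $\Omega$. No singularity at a finite point is claimed.

\noindent(iii) The domain has infinitely many holes and corridors of unbounded width, and the proof uses the sharp tips of the fins. We do not know whether blow-up occurs in a uniformly $C^3$ planar domain satisfying (1.3) and (1.4).
\end{rems}

The mechanism is that of an electric circuit. A long corridor acts as an inductor, with the flux as current. Four corridors, one of them finned, form a Wheatstone bridge, which we tune so that a potential flow produces almost no output. This gives (1.6). A fast viscous flow, however, cannot stay close to the potential flow, because the latter exerts a suction force on the tips of the fins. The bridge then loses its balance and passes a fixed fraction of its input. Many bridges in parallel supply a larger input to the next bridge, which responds in a shorter time. The response times are summable.

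We never describe the flow behind the fins. An energy identity gives a lower bound on the output whenever the input is nondecreasing in time, and linear bridges restore this monotonicity between the stages. The idea of obtaining blow-up from a cascade of circuits is due to Tao \cite{Ta}, who applied it to an averaged equation. Reduction of flows in thin tubes to equations on a graph is studied in \cite{PP}. We justify the reduction that we need by a direct energy estimate.

Section 2 defines mazes and derives an $L^1$-estimate for $\nabla\p$. Section 3 contains the proof of Theorem 1.2. The circuit is analyzed in Section 4 and realized as a balanced maze in Section 5. Theorem 1.1 is proved in Section 6.

\section{Balanced mazes}

Here we fix the geometry and turn (1.6) into an $L^1$-estimate (Lemma 2.3).

\subsection{Tiles and stream functions}

Consider a family of closed dyadic squares (\emph{tiles}) with disjoint interiors and sides $\ell_Q\ge2$. Some pairs of adjacent tiles, with ratio of sides at most $2$, are joined by a \emph{door}, their common open segment. Each tile has one, two or three doors, on different sides. A \emph{step} is a passage through a door. A tile is \emph{plain} if its doors are two full opposite sides. A plain tile may carry a \emph{fin}, the closed segment from its center to the midpoint of one of its two walls.

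\begin{defn}
The union $\Omega$ of the open tiles and the doors, with the fins removed, is a \emph{maze} if it is connected and the following hold.

\noindent(M1) A non-plain tile is at least $D$ steps from all fins and all other non-plain tiles.

\noindent(M2) For $x\in Q$, the ball $B_x(\ell_Q/8)$ meets only tiles at most two steps from $Q$.

\noindent(M3) There is a sequence of finless plain tiles of side $2$, each separating a bounded part of $\Omega$ from the rest, and these parts increase to $\Omega$.
\end{defn}

Here $D\ge10$ is an absolute constant chosen in Proposition 5.1. The constants of this section do not depend on it.

We call $v$ \emph{solenoidal} if $v=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$, where $\psi\in H^1_{\rm loc}(\mathbb{R}^2)$ is constant on each component of $\mathbb{R}^2\setminus\Omega$ (in the trace sense on fins). Thus $L^q_\sigma$ consists of the solenoidal fields in $L^q$. Put $V=L^2_\sigma\cap H^1_0(\Omega)$.

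Fix $x\in Q$ and write $B_\rho=B_x(\rho)$. If $4\rho\le\ell_Q/8$, then $B_{4\rho}\setminus\Omega$ lies in one component of the complement, of diameter at least $\ell_Q/2$. Let $c_\rho(\psi)$ be the mean of $\psi$ over $B_{2\rho}\setminus B_\rho$ if $B_{2\rho}\subset\Omega$, and the value of $\psi$ on this component otherwise. In the second case the component meets every circle of radius between $2\rho$ and $4\rho$. In both cases the Poincar\'e inequality gives
\begin{equation*}
\begin{aligned}
\|\psi-c_\rho(\psi)\|_{L^2(B_{2\rho}\setminus B_\rho)}&\le C\rho\|v\|_{L^2(B_{4\rho}\setminus B_\rho)},\\
\|\psi-c_\rho(\psi)\|_{L^2(B_{2\rho})}&\le C\rho\|v\|_{L^2(B_{4\rho})}.
\end{aligned}\tag{2.1}
\end{equation*}
We denote by $\eta$ a standard cut-off function equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$.

\begin{prop}
There is an absolute constant $\alpha=1/m$, $m\in\mathbb{N}$, such that
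\begin{equation*}
\|h\|_{L^2(B_\sigma)}\le C(\sigma/\rho)^\alpha\big(\|h\|_{L^2(B_\rho)}+\rho\|\curl h\|_{L^2(\Omega\cap B_\rho)}\big)\tag{2.2}
\end{equation*}
for solenoidal $h$ and $\sigma\le\rho\le\ell_Q/8$.
\end{prop}

\begin{proof}
We use Widman's hole-filling argument \cite{W}. Let $h=\nabla^\perp\psi$, $e(\sigma)=\|h\|^2_{L^2(B_\sigma)}$ and $a=\|\curl h\|_{L^2(\Omega\cap B_\rho)}$. Test $\Delta\psi=\curl h$ with $\eta^2(\psi-c_\sigma(\psi))$ at a radius $\sigma\le\rho/4$. By (2.1),
\[
e(\sigma)\le C\big(e(4\sigma)-e(\sigma)\big)+C\sigma a\,e(4\sigma)^{1/2}.
\]
Hence $e(\sigma)\le\theta e(4\sigma)+C\sigma^2a^2$ with an absolute $\theta<1$. Iteration gives (2.2).
\end{proof}

This is the exponent $\alpha$ in (1.6).

\subsection{An $L^1$-estimate for the Helmholtz projection}

\begin{lem}
Let $\Omega$ be a balanced maze, $x\in\overline\Omega$ and $R\le1/16$. Let $g$ be supported in $B_{4R}$, with $\|g\|_2\le1$ and $\|\curl g\|_{L^2(\Omega)}\le1/R$. Then $h=\p g$ satisfies
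\begin{equation*}
\sum_Q\int_{Q\cap\Omega}\big(|\nabla h|+\ell_Q^{-1}|h|\big)\dd y\le C,\tag{2.3}
\end{equation*}
with $C$ independent of $x$ and $R$.
\end{lem}

\begin{proof}
Let $\ell$ be the side of a tile containing $x$, and let $4R\le\rho\le\ell/8$. If $f$ vanishes in $B_\rho$, then $\p f$ is curl-free in $\Omega\cap B_\rho$. By (2.2),
\[
|(h,f)|=|(g,\p f)|\le C(R/\rho)^\alpha\|\p f\|_{L^2(B_\rho)}.
\]
We bound the last norm by $\|f\|_2$, or by (1.6) when $\rho=\ell/8$. Duality yields
\begin{equation*}
\|h\|_{L^2(\Omega\setminus B_\rho)}\le C(R/\rho)^\alpha,\qquad\sum_Q\|h\|_{L^2(Q\setminus B_{\ell/8})}\le C.\tag{2.4}
\end{equation*}
Next, for $y\in Q$ and $\rho\le\ell_Q/200$,
\begin{equation*}
\int_{\Omega\cap B_y(\rho)}\big(|\nabla h|+\rho^{-1}|h|\big)\le C\big(\|h\|_{L^2(B_y(8\rho))}+\rho\|\curl h\|_{L^2(\Omega\cap B_y(8\rho))}\big).\tag{2.5}
\end{equation*}
If $B_y(2\rho)$ contains no corner or tip, this follows from the interior and flat-boundary $H^2$-estimates for the stream function. Otherwise we apply these estimates on dyadic annuli around that point and sum by (2.2).

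Cover $\Omega$ by balls $B_y(\rho)$ with $\rho=\min(\ell_Q,R+|y-x|)/200$. By (M2), boundedly many suffice for $B_{8R}$, for each dyadic annulus in $B_{\ell/8}$, and for each set $Q\setminus B_{\ell/8}$. Since $\curl h=\curl g$, we obtain (2.3) from (2.4) and (2.5).
\end{proof}

\section{$L^\infty$-estimates for the Stokes flow}

Throughout this section $\Omega$ is a balanced maze. As in \cite{AGH} and \cite{GS}, we localize the resolvent problem at a large multiple of $|\lambda|^{-1/2}$. A bound for the stream function takes the place of their pressure estimate.

\subsection{The resolvent problem}

Let $|\arg\lambda|\le3\pi/4$, $r=|\lambda|^{-1/2}$, $f\in L^2_\sigma\cap L^\infty$ and $F\in L^2\cap L^\infty$. The field $v=\nabla^\perp\psi=(\lambda+A)^{-1}(f+\p\D F)\in V$ is defined by
\begin{equation*}
\lambda(v,w)+(\nabla v,\nabla w)=(f,w)-(F,\nabla w),\quad w\in V.\tag{3.1}
\end{equation*}
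Set $\Lambda=r^2\|f\|_\infty+r\|F\|_\infty$ and
\[
E_x(\rho)=\int_{B_x(\rho)}\big(|v|^2+r^2|\nabla v|^2\big),\qquad\E^2=\sup_{x\in\overline\Omega}r^{-2}E_x(r)<\infty.
\]
Taking $w=\nabla^\perp(\eta^4(\psi-c_\rho(\psi)))$ and using Young's inequality, we obtain
\begin{equation*}
E_x(\rho)\le\frac C{\rho^2}\int_{B_{2\rho}\setminus B_\rho}\big(|\psi-c_\rho(\psi)|^2+r^2|v|^2\big)+C\rho^2\Lambda^2,\quad r\le\rho\le\tfrac1{16}.\tag{3.2}
\end{equation*}

\begin{prop}
Let $z=v-f/\lambda=\nabla^\perp\chi$ and $r\le R\le1/16$. Then
\[
\|\chi-c_R(\chi)\|_{L^2(B_{2R})}\le CRr(\E+\Lambda).
\]
\end{prop}

\begin{proof}
Take $s\in L^2(B_{2R})$ with $\|s\|_2\le1/R$. By (2.1) there is $g$, supported in $B_{4R}$, with $\|g\|_2\le C$ and $(\nabla^\perp\xi,g)=(\xi-c_R(\xi),s)$ whenever $\nabla^\perp\xi\in L^2_\sigma$. The choice $\xi\in C_c^\infty(\Omega)$ shows that $\|\curl g\|_2\le C/R$. Thus $h=\p g=\nabla^\perp\varphi$ satisfies (2.3). It suffices to prove $|(z,h)|\le Cr(\E+\Lambda)$.

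Let $d$ be the distance to $\partial\Omega$. In $\{d<1/4\}$, let $\varphi_0$ be the value of $\varphi$ at a nearest boundary point; it is locally constant. Choose $\zeta$ with $\zeta=0$ for $d<r$, $\zeta=1$ for $d>2r$ and $|\nabla^k\zeta|\le Cr^{-k}$. Then
\[
\tilde h=h-\nabla^\perp\big((1-\zeta)(\varphi-\varphi_0)\big)\in V,
\]
and (3.1) gives
\begin{equation*}
(z,h)=(z,h-\tilde h)-\lambda^{-1}(\curl v,\curl\tilde h)-\lambda^{-1}(F,\nabla\tilde h).\tag{3.3}
\end{equation*}
Split $\nabla\tilde h=\zeta\nabla h+Z$. The part $\zeta\nabla h$ contributes to (3.3) at most
\[
Cr^2R^{-1}\|\nabla v\|_{L^2(B_{4R})}+r^2\|F\|_\infty\|\nabla h\|_{L^1(\Omega)}\le Cr(\E+\Lambda).
\]
The fields $h-\tilde h$ and $rZ$ are supported in $\{d\le2r\}$ and bounded by $C(|h|+|\varphi-\varphi_0|/r)$. Cover this layer by the dyadic squares $q\subset\overline\Omega$ with side in $[2r,4r)$ that touch $\partial\Omega$. The $L^2(q)$-norms of $z$, $r\nabla v$ and $rF$ are at most $Cr(\E+\Lambda)$. Either $q$ or a neighbor of $q$ has a side on $\partial\Omega$. By the Poincar\'e inequality, the remaining terms of (3.3) are therefore bounded by $Cr(\E+\Lambda)\sum_q\|h\|_{L^2(q)}$. Finally,
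\[
\sum_q\|h\|_{L^2(q)}\le C\sum_q\int_q\Big(|\nabla h|+\frac{|h|}r\Big)\le C\sum_Q\int_{Q\cap\Omega}\Big(|\nabla h|+\frac{|h|}{\ell_Q}\Big)\le C.
\]
Here we used $W^{1,1}(q)\subset L^2(q)$, and the $L^1$-trace inequality on horizontal and vertical segments in each quarter of a tile.
\end{proof}

\begin{lem}
There is $\lambda_0$ such that $\|v\|_\infty+\E\le C\Lambda$ for $|\lambda|\ge\lambda_0$.
\end{lem}

\begin{proof}
By (3.2), (2.1) and hole-filling, $E_x(\rho)\le\theta E_x(4\rho)+C\rho^2\Lambda^2$ with $\theta<1$. Let $R=4^kr\le1/16$. Apply (3.2) with $\rho=R$, using Proposition 3.1 for $z$ and (2.1) for $f/\lambda$. This gives $E_x(R)\le Cr^2\E^2+CR^2\Lambda^2$. Consequently
\[
\E^2\le C\theta^k\E^2+C16^k\Lambda^2.
\]
Fix $k$ with $C\theta^k\le1/2$, and then $\lambda_0$ so that $R\le1/16$. We obtain $\E\le C\Lambda$.

For $\rho\le r/4$ let $e(\rho)=\|\nabla v\|^2_{L^2(B_\rho)}$. Test (3.1) with $\nabla^\perp(\eta^4(\psi-l))$. If $B_{2\rho}\subset\Omega$, we choose $l$ affine so that $\psi-l$ and its gradient have mean zero on $B_{2\rho}\setminus B_\rho$. Otherwise $l=c_\rho(\psi)$, and we use that $v=0$ on $\partial\Omega$. Since $\|f-\lambda v\|_{L^2(B_r)}+\|F\|_\infty\le C\Lambda/r$, hole-filling gives
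\[
e(\rho)\le\theta'e(4\rho)+C(\rho/r)^2\Lambda^2,\quad\theta'<1.
\]
Thus $e(\rho)\le C(\rho/r)^\gamma\Lambda^2$ for some $\gamma>0$. Summing the differences of the means of $v$ over dyadic balls, we find $|v(x)|\le C\Lambda$ at every Lebesgue point.
\end{proof}

\begin{proof}[Proof of Theorem 1.2]
For data in $L^2\cap L^\infty$, the estimates follow from Lemma 3.2 and the Dunford integral. Let $f=\nabla^\perp\psi\in L^\infty_\sigma$. Its flux through the $k$-th tile in (M3) is zero, so $\psi$ has one value $c_k$ on both walls. Cutting off $\psi-c_k$ inside this tile gives a solenoidal field $f^k$ with bounded support. The differences $f_k=f^k-f^{k-1}$, with $f^0=0$, are bounded by $C\|f\|_\infty$ and overlap at most twice. For $\varphi\in C_c^\infty(\Omega)$ it follows that
\[
\sum_k\sup_{\|f\|_\infty\le1}|(S(t)f_k,\varphi)|\le C\|\varphi\|_1.
\]
Hence $S(t)f=\sum_kS(t)f_k$ defines the unique extension that is sequentially weak-star continuous. The operator $S(t)\p\D$ and the resolvent extend in the same way. The estimates and the semigroup and resolvent identities pass to the limit. So do the bound on $\E$, the boundary condition, and (3.1) for $w$ with bounded support.
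\end{proof}

\subsection{Mild solutions}

By (1.3), (1.4) and the contraction principle, (1.5) has a unique bounded, weak-star continuous solution on an interval of length $\min(1,c\|u_0\|_\infty^{-2})$.

\begin{prop}
Let $u_0\in L^\infty_\sigma\cap W^{1,\infty}$ vanish on $\partial\Omega$. Let $u$ be a mild solution on $[0,T]$, $T\le1$, with $|u|\le M$. Then for a.e. $t$, the field $u(t)$ is locally $H^1$ up to the boundary, vanishes there, and satisfies
\begin{equation*}
(\partial_tu+u\cdot\nabla u,w)+(\nabla u,\nabla w)=0\tag{3.4}
\end{equation*}
for $w\in V$ with bounded support. For tiles of side $2$,
\begin{equation*}
\|\partial_tu(t)\|_\infty+\|\nabla u(t)\|^2_{L^2(Q)}\le C_ut^{-1/2},\tag{3.5}
\end{equation*}
with $C_u$ independent of $Q$.
\end{prop}

\begin{proof}
We have $\partial_tS(t)u_0=S(t)\p\D\nabla u_0$. By (1.4) and (1.5), the function $y(t)=\|u(t+h)-u(t)\|_\infty$ satisfies
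\[
y(t)\le C\big(\|\nabla u_0\|_\infty+M^2\big)ht^{-1/2}+CM\int_0^t(t-s)^{-1/2}y(s)\dd s.
\]
The singular Gronwall inequality gives the bound on $\partial_tu$. Truncating $u_0$ and $u\otimes u$ in (1.5) and passing to the limit, we obtain
\[
u=(\lambda+A)^{-1}\big(\lambda u-\partial_tu-\p\D(u\otimes u)\big)\quad\text{for a.e. }t.
\]
Now (3.1) gives (3.4). For $\lambda=\lambda_0t^{-1/2}$ we have $\Lambda\le C_u$. By Lemma 3.2, $\|\nabla u\|^2_{L^2(Q)}\le Cr^{-2}\E^2\le C_ut^{-1/2}$.
\end{proof}

\section{An amplifying circuit}

In this section we couple finitely many periodic channel flows through their fluxes. We show that the resulting circuits produce arbitrarily large fluxes within a fixed time (Proposition 4.4).

\subsection{Periodic flows and bridges}

Let $Q$ be a plain tile of side $\ell$, with or without a fin, and let $\phi(w)$ be the flux of $w$ through $Q$. Let $b$ be the potential flow with flux $1$ that is tangent to the walls and the fin, and whose potential is constant on each door. By the reflection symmetry of $Q$, it extends periodically. If $\mu$ is the difference of the potentials, then
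\begin{equation*}
(w,b)_{L^2(Q)}=\mu\,\phi(w)\quad\text{for every solenoidal }w.\tag{4.1}
\end{equation*}
Without a fin $\mu=1$. With a fin, $\mu$ is an absolute constant.

Let $V_Q$ be the space of periodic divergence-free $H^1$-fields vanishing on the walls and the fin. A \emph{periodic flow} is a pair $U\in L^\infty(0,T;V_Q)\cap H^1(0,T;L^2)$, $\Pi\in L^\infty(0,T)$ such that
\begin{equation*}
(\partial_tU+U\cdot\nabla U,w)+(\nabla U,\nabla w)=\mu\,\Pi(t)\,\phi(w),\quad w\in V_Q.\tag{4.2}
\end{equation*}
An \emph{arm of weight $n$} stands for a corridor of $n/\mu$ such tiles. Its pressure drop is $n\Pi$.

Without a fin, the flow starting from rest is parallel and solves a heat equation. With $P(t)=\int_0^t\Pi$, its flux is
\begin{equation*}
\phi=P-\kappa_\ell*P,\qquad\kappa_\ell(t)=\frac8{\ell^2}\sum_{i\ge1\text{ odd}}e^{-i^2\pi^2t/\ell^2}\le\frac2{\ell\sqrt{\pi t}},\tag{4.3}
\end{equation*}
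where $*$ is convolution on $(0,t)$. The Laplace transform of $\kappa_\ell$ is $\hat\kappa_\ell=\frac{2}{\ell\sqrt\lambda}\tanh\frac{\ell\sqrt\lambda}2$. Solving this Volterra equation, we can prescribe any Lipschitz flux with $\phi(0)=0$.

A \emph{bridge} has input vertices $z_1,z_2$, output vertices $z_3,z_4$, and four oriented arms $z_1z_3$, $z_1z_4$, $z_3z_2$, $z_4z_2$, numbered $1$ to $4$. Their weights are $n$, $n$, $(1+\beta)n$, $(1-\beta)n$. We use two types.
\begin{itemize}
\item In a \emph{filter}, $\beta=0$ and there are no fins. Arm 1 has width $4$ and the others have width $2$.
\item In a \emph{valve} of width $\ell$, all arms have width $\ell$ and $\beta=1/\ell$. Only arm 2 has fins.
\end{itemize}
A \emph{state with input $I(t)$} consists of four periodic flows starting from rest, with
\begin{equation*}
\phi_1+\phi_2=\phi_3+\phi_4=I,\qquad\Pi_1=\Pi_2,\qquad(1+\beta)\Pi_3=(1-\beta)\Pi_4.\tag{4.4}
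\end{equation*}
Its \emph{output} is $g=\phi_1-\phi_3$. By (4.3), $\phi_3=(1-\beta)I/2$.

\begin{prop}
A filter has a state for every Lipschitz input vanishing at $0$, and its output is again such a function. Three filters in succession transform $I$ into $k*I$, where $k(0)=0$. There are absolute constants $T\le1/100$ and $c_0>0$ such that, for $0<t\le T$ and $\ell\ge2$,
\begin{equation*}
c_0t^{-1/2}\le k'-\kappa_\ell*k'\le k'\le Ct^{-1/2},\qquad\int_0^T\kappa_\ell\le\frac1\ell.\tag{4.5}
\end{equation*}
\end{prop}

\begin{proof}
By (4.3), the conditions on arms 1 and 2 form the Volterra equation $2P-(\kappa_2+\kappa_4)*P=I$. This gives the state, and
\[
\hat k=\Big(\frac{\hat\kappa_2-\hat\kappa_4}{2(2-\hat\kappa_2-\hat\kappa_4)}\Big)^3=8^{-3}\lambda^{-3/2}+O(|\lambda|^{-2})
\]
as $\lambda\to\infty$ in $|\arg\lambda|\le3\pi/4$. Hence $k(0)=0$ and $k'(t)=8^{-3}(\pi t)^{-1/2}+O(1)$. By (4.3), $\kappa_\ell*k'=O(1)$ uniformly in $\ell$. So (4.5) holds for small $T$.
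\end{proof}

This $T$ is fixed from now on.

\subsection{The response of a valve}

The next estimate combines the classical suction force at a sharp edge, computed by Blasius' formula (see \cite{B}), with a boundary layer corrector of Kato's type \cite{K}.

\begin{prop}
Let $Q$ be a finned tile rescaled to side $1$. For $0<\delta\le1/100$ there is $w_\delta\in V_Q$, with $\phi(w_\delta)=0$ and $\|w_\delta\|_\infty\le C$, such that
\[
(U\otimes U-\nabla U,\nabla w_\delta)\ge s^2-C\big(\|U-sb\|_2^2+\delta\|\nabla U\|_2^2+\delta^{-2}\big)
\]
for all $U\in V_Q$ and $s\in\mathbb{R}$.
\end{prop}

\begin{proof}
Place the tip at $0$ and the fin on the negative $x_1$-axis. Up to sign and a constant, the stream function of $b$ vanishes on the fin and is positive inside the channel. Apply the map $z\mapsto\sqrt z$, where $z=x_1+ix_2$. Reflection and Hopf's lemma give
\[
b_1-ib_2=i\gamma z^{-1/2}+O(1),\qquad\gamma\in\mathbb{R}\setminus\{0\}.
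\]
Let $\eta$ be a cut-off function equal to $1$ near $0$ and supported in $B_0(1/4)$. The field $w_0=-\nabla^\perp(x_2\eta)$ is tangent to the fin and equals $(1,0)$ near $0$. The tensor $b\otimes b-\frac12|b|^2\mathrm{Id}$ is divergence-free, and it has no tangential traction on the fin. Integrating by parts outside a small disk, we get
\[
(b\otimes b,\nabla w_0)=-\lim_{\rho\to0}\frac12\int_{-\pi}^{\pi}\operatorname{Re}\big[(b_1-ib_2)^2\rho e^{i\vartheta}\big]\dd\vartheta=\pi\gamma^2.
\]
Multiply $\eta$ by a constant so that this number becomes $2$. Then
\[
(U\otimes U,\nabla w_0)\ge s^2-C\|U-sb\|_2^2.
\]

Let $d$ be the distance to the fin, and let $\zeta$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Set $w_\delta=-\nabla^\perp(x_2\eta\,\zeta(d/\delta))$. Since $|x_2|\le d$, we have $|w_\delta|\le C$ and $|\nabla w_\delta|\le C/\delta$. Moreover, $w_\delta=w_0$ outside the layer $\{d<2\delta\}\cap B_0(1/4)$. This layer has area $O(\delta)$, and the integral of $|U|^2$ over it is at most $C\delta^2\|\nabla U\|_2^2$. Hence
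\[
|(U\otimes U,\nabla(w_\delta-w_0))|\le C\delta\|\nabla U\|_2^2,\qquad|(\nabla U,\nabla w_\delta)|\le C\delta^{-1/2}\|\nabla U\|_2.
\]
Young's inequality finishes the proof.
\end{proof}

\begin{lem}
Let $I\in C^2[0,T]$ be nondecreasing with $I(0)=0$. A valve of width $\ell$ has a state with input $I$. Its output $g$ is Lipschitz, $g(0)=0$, and
\begin{equation*}
g\ge G-\kappa_\ell*G\tag{4.6}
\end{equation*}
for a function $G\ge0$ with the following property. If $t_0+\varepsilon\le T$ and $I(t_0)\ge X\ge C_0\ell^2/\varepsilon$, then
\begin{equation*}
\int_{t_0}^{t_0+\varepsilon}G\dd t\ge c_1\varepsilon X.\tag{4.7}
\end{equation*}
The constants $C_0$ and $c_1>0$ are absolute.
\end{lem}

\begin{proof}
Consider pairs $U=(U_1,U_2)$ with $U_1$ parallel, and the norm $\|U\|^2=\|U_1\|_2^2+\mu^{-1}\|U_2\|_2^2$. Subtract from $U_1$ the Poiseuille flow with flux $I(t)$. Then (4.2) and (4.4) become a planar Navier--Stokes problem on the subspace $\phi_1+\phi_2=0$, with zero initial value and a force in $C^1([0,T];L^2)$. The Galerkin argument of \cite[Chapter III, \S3]{Te} gives a solution with $\partial_tU\in L^\infty L^2\cap L^2H^1$. It uses only the energy estimates for the solution and its time derivative together with Ladyzhenskaya's inequality, so the fin causes no difficulty. The multiplier of the constraint is $\Pi=\Pi_1=\Pi_2$. Testing with the Poiseuille flow shows that $\Pi$ is bounded. The fluxes are Lipschitz by (4.1).

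Set $G=P-I/2$. By (4.3),
\[
g=G-\kappa_\ell*G+\tfrac12\big(I/\ell-\kappa_\ell*I\big).
\]
The last term is nonnegative by (4.5), since $I$ is nondecreasing. This proves (4.6).

Let $\mathbf b$ be the pair of the potential flows of the two arms, and set $E=\frac12\|U-\frac I2\mathbf b\|^2$. By (4.1), $\frac12\|U\|^2=I^2/4+E$. The energy equality $\frac12\frac{\rm d}{{\rm d}t}\|U\|^2+\|\nabla U\|^2=\Pi I$ becomes
\[
E'+\|\nabla U\|^2=IG'.
\]
As long as $I=0$, the fluid is at rest and $G=0$. Afterwards we divide by $I$ and integrate. Since $E(t)\le I(t)\int_0^t|G'|$, no term arises at the lower limit, and
\begin{equation*}
G=\frac EI+H,\qquad H(t)=\int_0^t\Big(\frac{\|\nabla U\|^2}I+\frac{EI'}{I^2}\Big)\dd s.\tag{4.8}
\end{equation*}
Thus $G\ge0$, and $H$ is nondecreasing.

To prove (4.7), rescale to width $1$. The values of $I$, $G$ and $E$ are unchanged, and $\varepsilon$ becomes $\delta=\varepsilon/\ell^2$. We keep the name $t_0$. The function $y=(U_2,w_\delta)$ satisfies $|y|\le C\sqrt E$ by (4.1). By (4.2) and Proposition 4.2,
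\[
y'\ge I^2/4-C\big(E+\delta\|\nabla U\|^2+\delta^{-2}\big).
\]
Take $\vartheta\in C_c^\infty(t_0,t_0+\delta/2)$ with $0\le\vartheta\le1$, $\int\vartheta\ge\delta/4$ and $|\vartheta'|\le C/\delta$. Multiply by $\vartheta/I$ and integrate by parts:
\[
\delta X\le C\int_{t_0}^{t_0+\delta/2}\Big(\frac{E+\delta\|\nabla U\|^2+\delta^{-2}}I+\frac{\sqrt E}{\delta I}+\frac{\sqrt E\,I'}{I^2}\Big)\dd t.
\]
We use $\sqrt E\le\delta E+1/\delta$ and $\int_{t_0}^{t_0+\delta/2}I'/I^2\le1/X$. By (4.8),
\[
\delta X\le C\Big(\int_{t_0}^{t_0+\delta/2}\frac EI\dd t+\delta H(t_0+\delta/2)+\frac1{\delta X}\Big)\le C\int_{t_0}^{t_0+\delta}G\dd t+\frac C{\delta X}.
\]
If $\delta X\ge C_0$, the last term is absorbed. Scaling back gives (4.7).
\end{proof}

\subsection{The cascade}

A \emph{source} is a finless arm of width $2$ with $\Pi=0$. It carries the parallel flow with initial profile $a(\sin\frac{\pi y}2-3\sin\frac{3\pi y}2)$, $0<y<2$, where $a>0$. Its flux is
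\[
g_0(t)=\frac{4a}\pi\big(e^{-\pi^2t/4}-e^{-9\pi^2t/4}\big),
\]
which vanishes at $0$ and is positive for $t>0$. For an integer $k_0$ and $j\ge1$, set
\[
K_j=2^{k_0+2j},\qquad\ell_j=2K_j^m,\qquad I_j=K_j\,k*g_{j-1},
\]
where $m=1/\alpha$. Let $g_j$ be the output of the valve of width $\ell_j$ with input $I_j$.

\begin{prop}
For suitable $k_0$ and $a$, all $g_j$ are defined on $[0,T]$, and $\|g_j\|_{L^\infty(0,T)}\to\infty$.
\end{prop}

\begin{proof}
By (4.5), $I_1$ is $C^2$ and nondecreasing. Suppose the same for $I_j$, and let $G_j$ be given by Lemma 4.3. Then $I_{j+1}''=K_{j+1}k'*g_j'$ is continuous. By (4.5) and (4.6),
\begin{equation*}
I_{j+1}'=K_{j+1}k'*g_j\ge c_0K_{j+1}\,t^{-1/2}*G_j\ge0.\tag{4.9}
\end{equation*}
So the recursion continues.

Put $\varepsilon_j=2^{-j-2}T$, $t_1=T/2$, $t_{j+1}=t_j+2\varepsilon_j<T$ and $X_j=C_0\ell_j^2/\varepsilon_j$. If $I_j(t_j)\ge X_j$, then (4.7) and (4.9) give
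\[
I_{j+1}(t_{j+1})\ge2c_0c_1K_{j+1}\varepsilon_j^{3/2}X_j\ge c_0c_12^{k_0}T^{3/2}X_j.
\]
Since $X_{j+1}=2^{4m+1}X_j$, the right-hand side is at least $X_{j+1}$ for a large $k_0$ independent of $j$. We then choose $a$ with $I_1(t_1)\ge X_1$. By induction, $\|k\|_{L^1(0,T)}\|g_j\|_\infty\ge X_{j+1}/K_{j+1}\to\infty$.
\end{proof}

\section{Construction of the domain}

We now build, for each $j$, a bounded piece of maze realizing the circuit for $g_j$. We join these pieces and verify (1.6). Constants $C_j$ may depend on $j$, but not on the parameters $N$ and $L$ of any piece.

\subsection{Networks}

A network is a graph with two free edges, its terminals. Each edge is an arm or a \emph{wire}. The network $\mathcal N_0$ is a source with a wire at each end. We use two operations.
\begin{itemize}
\item \emph{Doubling}: take two copies, join corresponding terminals, and attach a new terminal wire at each of the two junctions.
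\item \emph{Adding a bridge}: connect the terminals to $z_1,z_2$, and attach new terminal wires at $z_3,z_4$.
\end{itemize}
We obtain $\mathcal N_j$ from $\mathcal N_{j-1}$ by adding three filters, doubling $\log_2K_j$ times, and adding a valve of width $\ell_j$. Joining the terminals of $\mathcal N_j$ into a \emph{closing wire} gives a graph $\Gamma_j$ with degrees at most $3$. It is planar, because both operations preserve planarity of the closed network.

The flows of Section 4 assign a periodic flow to every arm and a flux to every edge. These fluxes obey Kirchhoff's law at each vertex, and the closing wire carries $g_j$.

Wires and junctions have width $2$, with two exceptions. In each series of doublings, the junctions of the $i$-th doubling have width $2\cdot2^{m(i-1)}$, and its terminal wires widen to $2\cdot2^{mi}$. The junctions of a valve have the width of the valve, and its terminal wires narrow to $2$.

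The \emph{depth} $s$ of an arm is the number of bridges added after it. Given integers $N=N_j$ and $L=L_j$, we give sources and bridges of depth $s$ the weight
\begin{equation*}
n=N^{2^s}L.\tag{5.1}
\end{equation*}
Let $n_e$ denote the weight of the arm $e$, which is $n$ or $(1\pm\beta)n$.

Fix a drawing of $\Gamma_j$ by horizontal and vertical lattice segments, with the closing wire on the outer face. Dilate it by a large multiple of $\ell_jL$, and replace the edges by corridors of the stated widths. Into each arm insert a meander of $N^{2^s}$ parallel straight \emph{runs}. Each run consists of $\lfloor n_eN^{-2^s}/\mu\rfloor$ tiles of the type of that arm, and consecutive runs are joined by at most $C_j$ finless tiles. There are no fins outside the runs.

If $L$ is large in terms of $j$ and $N$, each meander fits in a square of side $C\ell_jL$. Thus there is room for all meanders, and for (M1) and (M2). A tile of a run is \emph{regular} unless it is first or last. All other tiles are \emph{exceptional}. For large $L$,
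\begin{equation*}
\text{there are at most }C_jL\text{ exceptional tiles.}\tag{5.2}
\end{equation*}

Place the pieces in disjoint vertical strips above the corridor $(0,\infty)\times(0,2)$. Join each closing wire to this corridor by a \emph{link} of width $2$ and length at most $C_jL$. The result is a maze $\Omega$ whose boundary consists of lattice edges. Every solenoidal field has zero flux in the links and in the bottom corridor, since each door there cuts off a bounded set.

We also fix flux carriers. To fluxes $\phi$ obeying Kirchhoff's law we assign a smooth solenoidal field $\Phi[\phi]$ with these fluxes, vanishing near $\partial\Omega$. Near each door it is a multiple of a fixed parallel profile. In each tile it depends linearly on the fluxes through the doors, by a rule that is fixed for each shape and invariant under scaling. A solenoidal field $w$ with fluxes $\phi$ then has the form
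\begin{equation*}
w=\Phi[\phi]+\nabla^\perp\xi,\qquad\xi=0\text{ on }\partial\Omega.\tag{5.3}
\end{equation*}

\subsection{The estimate for the Helmholtz projection}

Let $f\in L^2(\Omega)$ with $\sup_Q\|f\|_{L^2(Q)}\le1$, and let $h=\p f$. Let $\mathcal M$ be the supremum of $|\phi|/\ell^\alpha$ over all doors, where $\phi$ is the flux of $h$ and $\ell$ is the length of the door. It is finite by (4.1).

\begin{prop}
If $D$ is a sufficiently large absolute constant, then $\|h\|_{L^2(Q)}\le C\ell_Q^\alpha(1+\mathcal M)$ for all tiles, with an absolute constant $C$.
\end{prop}

\begin{proof}
Write $h=\Phi+\nabla^\perp\xi$ as in (5.3). Each tile has a wall, so $\|\xi\|_{L^2(Q')}\le C\ell_{Q'}\|\nabla\xi\|_{L^2(Q')}$. Let $\varrho$ be the distance from $Q$ within $\Omega$ for the metric that equals $|{\rm d}x|/\ell_{Q'}$ on each tile $Q'$. We have $(h-f,\nabla^\perp(e^{-2\delta\varrho}\xi))=0$. For a small absolute $\delta$, this gives
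\[
\|e^{-\delta\varrho}\nabla\xi\|_2\le C\|e^{-\delta\varrho}(f-\Phi)\|_2.
\]
Also $\|f-\Phi\|_{L^2(Q')}\le C\ell_{Q'}^\alpha(1+\mathcal M)$. By (M1), at most $C4^{i/D}$ tiles are $i$ steps from $Q$. On each of them $\ell_{Q'}\le C4^{i/D}\ell_Q$ and $\varrho\ge ci-C$. For large $D$ the sum over $i$ converges, and the assertion follows.
\end{proof}

\begin{lem}
If each $N_j$ is sufficiently large in terms of $j$, then $\Omega$ is balanced.
\end{lem}

\begin{proof}
Consider a source or a bridge in $\Gamma_j$, with weight $n$. Its two outputs are connected by a path on the side of the closing wire. This path consists of wires and at most two arms of the next bridge. By (5.1) and (5.2), it has at most $C_jn/N$ tiles. Complete it to a cycle by the source, by arms 1 and 2, or by arms 3 and 4.

Let $w\in L^2_\sigma$ carry unit flux around the cycle. We take $w=\pm b$ on the regular tiles of the completing arms, and $\|w\|_{L^2(Q)}\le C$ on all tiles. Such a field is obtained by interpolating stream functions in the end tiles of the runs. Insert it in $(h,w)=(f,w)$ and divide by $n$. By (4.1), (5.2) and Proposition 5.1, the fluxes of $h$ satisfy, in the three cases,
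\begin{equation*}
|\phi_{\rm source}|\le Y,\qquad|\phi_1-\phi_2|\le Y,\qquad|(1+\beta)\phi_3-(1-\beta)\phi_4|\le Y.\tag{5.4}
\end{equation*}
Here $Y=C+\epsilon(1+\mathcal M)$, $\epsilon=\sup_jC_j/N_j$, and $C$ is absolute.

Let $I=\phi_1+\phi_2=\phi_3+\phi_4$. By (5.4), the output of a bridge satisfies
\[
|\phi_1-\phi_3|\le Y+\beta|I|/2.
\]
For a filter this is at most $Y$. The input of a valve of width $\ell_i$ is a sum of $K_i$ outputs of filters, and $\beta K_i\le1$. So the output of a valve is at most $2Y$.

It follows that the arms of filters carry at most $CY$, the wires after the $i$-th doubling at most $2^iY$, and the arms of a valve of width $\ell_i$ at most $CK_iY$. By our choice of widths, every flux is at most $C\ell^\alpha Y$. Hence $\mathcal M\le C+C\epsilon(1+\mathcal M)$ with an absolute $C$. For small $\epsilon$ we get $\mathcal M\le C$, and Proposition 5.1 gives (1.6).
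\end{proof}

\section{Blow-up of the mild solution}

It remains to show that a bounded solution must follow the circuit. We first glue the periodic flows into an approximate solution, and then estimate the difference.

\subsection{An approximate solution}

Choose a plain tile $Q_j$ in the $j$-th link. Let $\Omega_j$ consist of $Q_j$ and the bounded part that it cuts off. Let $\phi(t)$ be the fluxes of the circuit on $\Gamma_j$. On a run, write the periodic flow as $U=\Phi[\phi]+\nabla^\perp\xi$, with $\xi=0$ on the walls and fins. Let $\chi$ be a cut-off function of the longitudinal variable, equal to $1$ on the regular tiles and to $0$ near the ends. Set
\[
\bar U=\Phi[\phi]+\nabla^\perp(\chi\xi)\ \text{ on the runs},\qquad\bar U=\Phi[\phi]\ \text{ elsewhere in }\Omega_j.
\]
On each tile, the norm of $\bar U$ in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ is at most $C_j$. Up to isometry, at most $C_j$ different fields occur on the tiles.

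Define $u_0=\bar U(0)$ on each $\Omega_j$ and $u_0=0$ elsewhere. All fluxes vanish at $t=0$, so $u_0$ is supported in the runs of the sources. It is smooth and solenoidal, vanishes on $\partial\Omega$, and satisfies $\|u_0\|_{W^{1,\infty}}\le Ca$.

\begin{prop}
For $w\in V$ supported in $\overline{\Omega_j}$, the residual $\mathcal R(w)=(\partial_t\bar U+\bar U\cdot\nabla\bar U,w)+(\nabla\bar U,\nabla w)$ satisfies
\[
|\mathcal R(w)|\le\omega(t)\sqrt L\,\|\nabla w\|_2,\qquad\|\omega\|_{L^2(0,T)}\le C_j.
\]
\end{prop}

\begin{proof}
On a run, decompose $w=\Phi[\phi(w)]+\nabla^\perp\xi_w$ by (5.3). Replacing $\bar U$ by $U$ and $\xi_w$ by $\chi\xi_w$ changes the integrand only in the end tiles. The periodization of $\nabla^\perp(\chi\xi_w)$ has zero flux, so it contributes nothing by (4.2). The carrier contributes $\mu\Pi_e\phi_e(w)$ per tile. Therefore
\[
\Big|\mathcal R(w)-\sum_{\text{arms }e}n_e\Pi_e\phi_e(w)\Big|\le\omega_1(t)\sum_{Q\text{ exceptional}}\|w\|_{H^1(Q)},
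\]
with $\|\omega_1\|_{L^2}\le C_j$. This includes the rounding of the lengths of the runs. The right-hand side has the required bound by (5.2) and the Poincar\'e inequality on tiles.

Sources have $\Pi_e=0$. By (4.4), the four arms of a bridge of depth $s$ contribute $n(\Pi_1+(1+\beta)\Pi_3)I(w)$, where $I(w)$ is the input flux of $w$. This flux is a signed sum of at most $C_j$ fluxes in arms of depth $s+1$. Summing (4.1) over the regular tiles of an arm gives
\begin{equation*}
|\phi_e(w)|\le Cn_e^{-1/2}\|w\|_2.\tag{6.1}
\end{equation*}
By (5.1), the contribution of the bridge is at most
\[
C_jN^{2^s}L\,\big(N^{2^{s+1}}L\big)^{-1/2}\|w\|_2=C_j\sqrt L\,\|w\|_2.
\]
There are at most $C_j$ bridges, and $\|w\|_2\le C_j\|\nabla w\|_2$.
\end{proof}

\subsection{The energy estimate}

\begin{prop}
Suppose that $\Omega$ is balanced and that $u_0$ has a bounded mild solution $u$ on $[0,T]$. Then the flux $\phi_j^*(t)$ of $u$ through the closing wire of $\Gamma_j$ satisfies
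\begin{equation*}
\sup_{0\le t\le T}|\phi_j^*-g_j|^2\le\frac{C_j}{N_j}\Big(1+\frac{C_u}{L_j}\Big).\tag{6.2}
\end{equation*}
Here $C_j$ is independent of $u$, and $C_u$ is independent of $j$.
\end{prop}

\begin{proof}
The flux of $u$ through $Q_j$ is zero. Cutting off its stream function there gives $\tilde u(t)\in V$, supported in $\overline{\Omega_j}$ and equal to $u$ on $\Omega_j\setminus Q_j$. Let $w=\tilde u-\bar U$. Then $w(0)=0$, and $w=\tilde u$ on $Q_j$. By (3.4), the residual of $\tilde u$ tested with $w$ is an integral over $Q_j$ alone. By (3.5), it is at most $C_ut^{-1/2}$. Subtracting the two equations, we obtain
\[
\frac12\frac{\rm d}{{\rm d}t}\|w\|_2^2+\|\nabla w\|_2^2\le|(w\cdot\nabla\bar U,w)|+|\mathcal R(w)|+C_ut^{-1/2}.
\]
Ladyzhenskaya's inequality on each tile gives
\[
|(w\cdot\nabla\bar U,w)|\le\sum_Q\|\nabla\bar U\|_{L^2(Q)}\|w\|^2_{L^4(Q)}\le C_j\|w\|_2\|\nabla w\|_2.
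\]
By Proposition 6.1 and Gronwall's inequality, $\|w(t)\|_2^2\le C_j(L+C_u)$. The flux of $w$ through the closing wire is the difference of its fluxes in two arms of depth $0$. So (6.1) yields (6.2).
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Fix $k_0$ and $a$ by Proposition 4.4. Choose each $N_j$ so large that Lemma 5.2 applies and $C_j/N_j\le1/2$ in (6.2). Then choose $L_j\ge j$ large enough for the construction of Section 5.1. The maze is balanced, and Theorem 1.2 gives (i).

Suppose that the mild solution for $u_0$ exists on $[0,T]$, with $|u|\le M$. Each closing wire has a door of length $2$, so $|\phi_j^*|\le2M$. For $j\ge C_u$, the estimate (6.2) gives $\|g_j\|_{L^\infty(0,T)}\le2M+1$. This contradicts Proposition 4.4. Hence $T_*\le T<1$.

The solution restarted at a time $t<T_*$ exists for a time at least $\min(1,c\|u(t)\|_\infty^{-2})$. This cannot exceed $T_*-t$, which proves the lower bound in (ii).
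\end{proof}

\end{document}
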